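\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\Qgf}{{\sf Q}}
\newcommand{\Fgf}{{\sf F}}
\newcommand{\Rgf}{{\sf R}}
\newcommand{\zs}{\mathbb{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Asymptotics of weighted planar Eulerian orientations]
{The asymptotic number of weighted planar Eulerian orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The six-vertex model on planar maps counts Eulerian orientations of
4-valent maps with $n$ vertices, with a weight $\om$ per alternating vertex.
Kostov and Zinn-Justin predicted an asymptotic behaviour in
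$\mu^n/(n\log n)^2$ for $-2<\om\le2$. Bousquet-M\'elou and Elvey Price proved
it for $\om=0$ and $\om=1$, and suggested that it fails below a threshold
close to $-0.76$.

We determine the asymptotic behaviour, with its constant, for every real
$\om$. The prediction holds exactly when $\om_c\le\om\le2$, where
$\om_c\approx-0.765$. For $\om>2$ we find the usual behaviour
$\mu^nn^{-5/2}$ of planar maps, and for $\om<\om_c$ the same behaviour with
alternating signs. The proof starts from the theta function solution of Elvey
Price and Zinn-Justin, and relies on a product formula that locates the
critical points of their parametrisation.
\end{abstract}

\keywords{planar maps, Eulerian orientations, six-vertex model, singularity analysis}
\maketitle

\section{Introduction}

Since the work of Tutte~\cite{tutte}, many families of rooted planar maps have
been found to contain about $\kappa\mu^nn^{-5/2}$ maps of size $n$. Other
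behaviours appear when the maps carry a critical model of statistical
mechanics. A basic question about such a model is to find, for each value of
its parameter, which behaviour occurs.

We answer this question for the \emph{six-vertex model}. Its configurations
are quartic (that is, 4-valent) planar maps with an \emph{Eulerian
orientation}: two edges enter each vertex and two leave it. A vertex is
\emph{alternating} if the two outgoing edges are opposite. Let $Q_n(\om)$ count
rooted configurations with $n$ vertices, with a weight $\om$ per alternating
vertex, and let
\[
\Qgf(t)\equiv\Qgf(t,\om)=\sum_{n\ge1}Q_n(\om)t^n
=(2+2\om)t+(10+16\om+9\om^2)t^2+\cdots .
\]
Using matrix integrals, Zinn-Justin~\cite{zj} and Kostov~\cite{kostov} were led
to predict that for $-2<\om\le2$, the dominant singularity of $\Qgf$ lies at
\begin{equation}\label{rho}
\rho\equiv\rho(\om)=\frac{\sqrt{2-\om}}{4(2+\om)^{3/2}\arccos(\om/2)}
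\qquad\big(\text{with }\rho(2)=1/32\big),
\end{equation}
with a singular part proportional to $(1-t/\rho)/\log(1-t/\rho)$.

In combinatorics, planar Eulerian orientations were first studied
in~\cite{bbdp,eg}. Bousquet-M\'elou and Elvey Price~\cite{be20} then computed
$\Qgf(t,1)$, as well as $\Qgf(t,0)$, which is twice the generating function of
Eulerian orientations of general maps. They proved the prediction in these two
cases. They also reported, without proof, that it seems to hold only above a
threshold close to $-0.76$ \cite[Sec.~2.3]{be20}. Elvey Price and
Zinn-Justin~\cite{ez} later expressed $\Qgf(t,\om)$ in terms of theta functions
for all $\om$. A second proof appears in~\cite{be25}, with a refinement of the
cases $\om=0,1$, and a bijection with trees is now available for
$\om=1$~\cite{ads}. As far as we know, the asymptotic behaviour for general
$\om$ has remained conjectural.

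To state our result, we write $\om=-2\cos2\al$ (so $\al$ is not real if
$|\om|>2$), and define, for $|q|<1$,
\begin{equation}\label{SAT}
S(q)=\sum_{n\ge1}\frac{q^n}{1+\om q^n+q^{2n}},\qquad
A(q)=1+2(2+\om)S(q),\qquad T(q)=\frac{qS'(q)}{A(q)^2},
\end{equation}
\[
Z(q)=\sum_{n\ge0}(2n+1)\frac{\sin(2n+1)\al}{\sin\al}\,q^{n(n+1)/2}
=1+3(1-\om)q+5(\om^2-\om-1)q^3+\cdots .
\]

\begin{Theorem}\label{thm:main}
There exists $\om_c\in(-0.77,-0.76)$ such that the following holds as
$n\to\infty$.
\begin{enumerate}
\item[(i)] If $\om_c\le\om\le2$, then, with $\rho$ given by~\eqref{rho},
\[
Q_n(\om)\sim4\pi\arccos(-\om/2)\,\frac{\rho^{-n}}{n^2(\log n)^2}.
\]
\item[(ii)] If $\om>2$, let $q_*$ be the smallest positive zero of $Z$. If
$\om<\om_c$, let $q_*$ be its largest negative zero. In both cases $q_*$
exists, $t_*:=T(q_*)$ has the sign of $q_*$, and
\[
Q_n(\om)\sim\kappa\,\frac{t_*^{-n}}{n^{5/2}},\qquad\text{where}\quad
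\kappa=\sqrt{\frac{2|t_*|}{\pi q_*^2\,|T''(q_*)|}}\in(0,\infty).
\]
\end{enumerate}
The largest negative zero of $Z$ exists for all $\om\le-0.7$, and $\om_c$ is
the only solution of $|t_*|=\rho$ in $(-2,-0.7]$. For $-2<\om<\om_c$ we have
$|t_*|<\rho$.
\end{Theorem}

Hence the prediction of Kostov and Zinn-Justin is true on $[\om_c,2]$ and false
on $(-2,\om_c)$. Numerically, $\om_c\approx-0.765$.

\medskip
\noindent{\bf Remarks}\\
{\bf 1.} For $\om=1$ and $\om=0$, the growth rates in (i) are $4\sqrt3\pi$ and
$4\pi$, and the constants are $8\pi^2/3$ and $2\pi^2$. These are the estimates
of \cite[Thms.~1.1 and~1.2]{be20}.\\
{\bf 2.} The number $Q_n(2)$ is the sum of the Tutte polynomials
$\mathrm T_M(3,3)$ over rooted planar maps $M$ with $n$ edges
\cite[Sec.~2.3]{be20}. This partition function of the 4-state Potts model is
thus asymptotic to $4\pi^2\,32^n/(n\log n)^2$.\\
{\bf 3.} We will also show that $\Qgf(t,\om)$ is not D-finite for any
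$\om>-2$, and that in a large uniform quartic Eulerian orientation, the
proportion of alternating vertices is close to $1-\sqrt3/\pi$.

\medskip
\noindent{\bf Outline of the paper.} Section~\ref{sec:def} collects definitions
and the results that we borrow. In Section~\ref{sec:prod} we factor $T'$ into
theta series, and in Section~\ref{sec:real} we use this to describe the
singularities met along the real axis. It then remains to exclude all other
singularities. For $\om\ge0$ a decomposition of maps suffices
(Section~\ref{sec:pos}). For $\om\le0$ we construct a contour on which $|T|$ is
large (Section~\ref{sec:neg}). Section~\ref{sec:cons} proves the statements of
Remark~3, and Section~\ref{sec:final} contains final comments.

\section{Definitions}\label{sec:def}

\subsection{Maps and orientations}
All maps are planar and rooted at an oriented edge. In an Eulerian orientation,
this edge keeps its direction. A \emph{labelled quadrangulation} is a map with
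faces of degree $4$ and integer labels on its vertices, such that adjacent
labels differ by $1$ and the root edge goes from $0$ to $1$. By duality,
$Q_n(\om)$ counts labelled quadrangulations with $n$ faces, with a weight $\om$
per face having only two distinct labels \cite[Sec.~2]{be20}. We set $Q_0=1$.

\subsection{Theta functions}
We use the Jacobi functions
\[
\theta_1(z)=2\sum_{n\ge0}(-1)^nq^{(2n+1)^2/8}\sin(2n+1)z,\qquad
\theta_3(z)=\sum_{n\in\zs}q^{n^2/2}e^{2inz},
\]
together with $\theta_2(z)=\theta_1(z+\pi/2)$ and
$\theta_4(z)=\theta_3(z+\pi/2)$. Their classical properties can be found in
\cite[Ch.~20--21]{ww}. Primes on these functions are derivatives in $z$, and a
dot stands for $q\,\partial/\partial q$. The heat equation reads
$8\dot\theta_k=-\theta_k''$. With $P=\prod_{n\ge1}(1-q^n)$, the triple product
identity gives
\begin{equation}\label{triple}
\begin{aligned}
\Theta:=\frac{\theta_1(\al)}{2q^{1/8}\sin\al}&=P\prod_{n\ge1}(1+\om q^n+q^{2n}),\\
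\theta_3(\al)&=P\prod_{n\ge1}(1-\om q^{n-1/2}+q^{2n-1}).
\end{aligned}
\end{equation}
Throughout the paper we write
\[
q=e^{-\gamma},\qquad L=2\pi/\gamma\qquad(\Re\gamma>0).
\]
Poisson summation then gives
\begin{equation}\label{gauss}
\theta_3(z)=\sqrt L\sum_{n\in\zs}e^{-L(z-\pi n)^2/\pi},\qquad
\theta_2(z)=\sqrt L\sum_{n\in\zs}(-1)^ne^{-L(z-\pi n)^2/\pi}.
\end{equation}
Our starting point is the following exact solution.

\begin{Theorem}[{\cite[Thm.~1.1]{ez}, \cite[Thm.~1.3]{be25}}]\label{thm:ez}
Let $q(t)=t+O(t^2)$ be the formal power series defined by
\[
t=\frac{\cos\al}{64\sin^3\al}\left(\frac{\theta_1''(\al)}{\theta_1'(\al)}
-\frac{\theta_1(\al)\theta_1'''(\al)}{\theta_1'(\al)^2}\right).
\]
Then $(2+\om)\,t^2(1+\Qgf)=t-\Rgf$, where
\[
\Rgf=\frac{\cos^2\al}{96\sin^4\al}\,\frac{\theta_1(\al)^2}{\theta_1'(\al)^2}
\left(\frac{\theta_1'''(0)}{\theta_1'(0)}-\frac{\theta_1'''(\al)}{\theta_1'(\al)}\right).
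\]
\end{Theorem}

\subsection{Singularity analysis}
A \emph{slit neighbourhood} of $t_0\neq0$ is a disc centred at $t_0$, minus the
ray $t_0[1,\infty)$. We use the transfer theorem of Flajolet and Odlyzko
\cite[Ch.~VI]{fs} in the following form. Let $F$ be analytic for $|t|\le r$,
except at finitely many points $t_j$ of modulus $r$. Assume that $F$ extends to
a slit neighbourhood of each $t_j$, where
$F(t)\sim C_j(1-t/t_j)^{-x_j}\log^{y_j}\frac1{1-t/t_j}$ with $x_j>0$. Then
\begin{equation}\label{transfer}
[t^n]F=\sum_j\frac{C_j+o(1)}{\Gamma(x_j)}\;t_j^{-n}\,n^{x_j-1}(\log n)^{y_j}.
\end{equation}

\section{A product formula}\label{sec:prod}

The quantities
\[
a_n=\frac{\sin(2n+1)\al}{\sin\al},\qquad b_n=\frac{\cos(2n+1)\al}{\cos\al},
\qquad u_n=\frac{\sin2n\al}{\sin2\al}
\]
are polynomials in $\om$, of degrees $n$, $n$ and $n-1$. We define
\[
U(q)=\sum_{n\ge0}(-1)^n(2n+1)b_nq^{n(n+1)/2},\qquad
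V_\pm(q)=\sum_{n\ge1}(\pm1)^{n-1}nu_nq^{(n^2-1)/2}.
\]
Together with $Z$, these are the normalised derivatives of the four theta
functions:
\begin{equation}\label{norm}
\begin{aligned}
\theta_1'(\al)&=2q^{1/8}\cos\al\;U,&\qquad\theta_3'(\al)&=-4q^{1/2}\sin2\al\;V_+,\\
\theta_2'(\al)&=-2q^{1/8}\sin\al\;Z,&\theta_4'(\al)&=4q^{1/2}\sin2\al\;V_-.
\end{aligned}
\end{equation}
Replacing $\om$ by $-\om$ exchanges $U$ with $Z$, and $V_+$ with $V_-$.
Differentiating~\eqref{triple} in $\al$ gives
\begin{equation}\label{UV}
U=\Theta A,\qquad V_+=-q^{-1/2}\,\frac{\partial\theta_3(\al)}{\partial\om}.
\end{equation}

\begin{Proposition}\label{prop:prod}
For every $\om$, we have $T(q(t))=t$ and
\begin{equation}\label{F}
\Fgf(t):=\sum_{n\ge0}\binom{n+2}2Q_n(\om)\,t^n=\frac{t\,q'(t)}{q(t)}.
\end{equation}
The function $T$ is meromorphic for $|q|<1$, and
\begin{equation}\label{prod}
T'=\frac{P^6\,Z\,V_+V_-}{U^3}.
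\end{equation}
Moreover $T=W/U^2$, where
\begin{equation}\label{W}
W=\sum_{\substack{M>K\ge1\\M-K\ \mathrm{odd}}}(-1)^{K-1}\,
\frac{KM(Mu_K-Ku_M)}{2(2+\om)}\;q^{(M^2+K^2-1)/4}.
\end{equation}
\end{Proposition}

The expression of $t$ in terms of $A$ already appears in~\cite{bez}, and
differential relations between these series are studied in
\cite[Sec.~5]{ez}. We give a complete derivation.

\begin{proof}
All these are identities between series whose coefficients are polynomials in
$\om$. So we may assume that $0<\al<\pi/2$ and that $q$ is small. Let
$f=\theta_1'/\theta_1$. Then $-f'=\wp+c$, where $\wp$ is the Weierstrass
function and $c=-\theta_1'''(0)/(3\theta_1'(0))$. The heat equation gives
\[
8\dot f=\wp'+2f(\wp+c),\qquad\text{hence}\qquad
8(\dot\wp+\dot c)=2(\wp+c)^2-\wp''-2f\wp'.
\]
The constant term at $z=0$ of the second identity is $8\dot c=2c^2-g_2/6$,
where $g_2=12\wp^2-2\wp''$. Using $\wp'''=12\wp\wp'$, we obtain
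\[
8\dot\wp=4\wp^2+4c\wp-\tfrac43\wp''-2f\wp',\qquad
8\dot\wp'=6(c-\wp)\wp'-2f\wp''.
\]
With these rules, a direct calculation gives
\begin{equation}\label{two}
\Big(q\frac{\partial}{\partial q}\Big)^2\frac1f=\frac{G}{16f^3},\qquad
q\frac{\partial}{\partial q}\,\frac{\wp'+3f\wp}{f^3}=-\frac{3G}{4f^4},
\end{equation}
where $G=f^3\wp'+f^2\wp''+3f\wp\wp'+\wp'^2/2$.

We now take $z=\al$, so that $f=A\cot\al$ by~\eqref{UV}. By the heat equation,
the first formula of Theorem~\ref{thm:ez} reads
\begin{equation}\label{tA}
t=-\frac{\cos\al}{8\sin^3\al}\;q\frac{\partial}{\partial q}\frac1f
=-\frac1{2(2+\om)}\;q\frac{\partial}{\partial q}\frac1A=T(q).
\end{equation}
Since $\theta_1'''/\theta_1=f''+3ff'+f^3$, the second one reads
\[
\Rgf=\frac{\cos^2\al}{96\sin^4\al}\left(\frac{\wp'+3f\wp}{f^3}-1\right).
\]
By~\eqref{two}, $d\Rgf/dt=\cot\al/f=1/A$. Hence
\[
2\Fgf=\frac{d^2}{dt^2}\big(t^2(1+\Qgf)\big)
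=-\frac1{2+\om}\,\frac d{dt}\frac1A=\frac{2t\,q'(t)}{q(t)},
\]
where the last step uses~\eqref{tA}. This is~\eqref{F}.

Let us now factor $G$. Write $\wp'^2=4\prod_{k=2}^4(\wp-e_k)$, where $\wp-e_k$
is a constant multiple of $\theta_k^2/\theta_1^2$. The three quantities
\[
\frac{\wp'}{2(\wp-e_k)}=\frac{\theta_k'}{\theta_k}-f
\]
have elementary symmetric functions $\wp''/\wp'$, $3\wp$ and $\wp'/2$.
Therefore $G=\wp'\prod_{k=2}^4\theta_k'/\theta_k$. As
$\wp'=-2\theta_1'(0)^2\theta_2\theta_3\theta_4/\theta_1^3$,
equations~\eqref{two} and~\eqref{tA} give
\[
qT'(q)=\frac{\cos\al}{64\sin^3\al}\;
\frac{\theta_1'(0)^2\,\theta_2'(\al)\theta_3'(\al)\theta_4'(\al)}{\theta_1'(\al)^3}.
\]
This is~\eqref{prod}, in view of~\eqref{norm} and of
$\theta_1'(0)=2q^{1/8}P^3$.

Finally, $1/A=\Theta/U$ with $\Theta=\sum_n(-1)^na_nq^{n(n+1)/2}$.
By~\eqref{tA}, $T=W/U^2$ with $2(2+\om)W=\Theta\dot U-U\dot\Theta$. We group
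the terms of indices $(i,j)$ and $(j,i)$ for $i<j$, and set $K=j-i$ and
$M=i+j+1$. The identity
\[
(2j+1)a_ib_j-(2i+1)a_jb_i=2(Ku_M-Mu_K)
\]
then gives~\eqref{W}.
\end{proof}

\section{Singularities on the real axis}\label{sec:real}

\subsection{The logarithmic singularity}
Let $-2<\om\le2$. We write $\om=2\cos\beta$ with $0\le\beta<\pi$, and set
$\nu=\pi-\beta=\arccos(-\om/2)$, so that $\nu=2\al$. We have
\[
A=\sum_{n\in\zs}\frac{2+\om}{\om+2\cosh n\gamma},\qquad
\int_{-\infty}^{\infty}\frac{e^{ikx}\,dx}{\om+2\cosh x}
=\frac{\pi\sinh\beta k}{\sin\beta\,\sinh\pi k}.
\]
Poisson summation gives $A=(2+\om)\beta H(L)/(\gamma\sin\beta)$, with $H$ as
below. Since $\rho=\sin\beta/(2\beta(2+\om)^2)$, equation~\eqref{tA} becomes
\begin{equation}\label{TH}
T=\rho\,\frac{H+LH'}{H^2},\qquad
H(L)=1+\frac{2\pi}\beta\sum_{k\ge1}\frac{\sinh k\beta L}{\sinh k\pi L}.
\end{equation}
For $\beta=0$ these formulas are understood as limits.

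\begin{Lemma}\label{lem:log}
For $-2<\om\le2$, the series $q(t)$ and $\Fgf(t)$ extend analytically along
$[0,\rho)$, and then to a slit neighbourhood of $\rho$, in which
\[
\Fgf(t)\sim\frac{2\pi\nu}{(1-t/\rho)\log^2(1-t/\rho)}\qquad\text{as }t\to\rho.
\]
\end{Lemma}

\begin{proof}
For $0<q<1$, equations~\eqref{triple} and~\eqref{UV}, taken at $\om$ and at
$-\om$, show that $U$, $Z$ and $V_\pm$ are positive. By~\eqref{prod}, $T'>0$ on
$[0,1)$.

Let $\Re L\to\infty$ with $\Im L$ bounded. Then
$H-1\sim(2\pi/\beta)e^{-\nu L}$ if $\beta>0$, and $H-1\sim4\pi Le^{-\pi L}$ if
$\beta=0$. In both cases $H'\sim-\nu(H-1)$. By~\eqref{TH},
\begin{equation}\label{cusp}
1-T/\rho\sim CL^je^{-\nu L}
\end{equation}
for some $C>0$ and $j\in\{1,2\}$. In particular $T$ maps $[0,1)$ onto
$[0,\rho)$, and $q(t)$ extends along this segment.

Let $\Lambda(L)=-\log(1-T/\rho)=\nu L-j\log L-\log C+o(1)$. By Cauchy's
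formula, $\Lambda'=\nu+o(1)$. Consider the convex half-strip $\Re L>y_0$,
$|\Im L|<2\pi/\nu$. For $y_0$ large, $\Re\Lambda'>0$ there, so $\Lambda$ is
injective. On the horizontal sides, $\Im\Lambda$ is close to $\pm2\pi$. Hence
the image contains all $\zeta$ with $|\Im\zeta|<\pi$ and $\Re\zeta$ large.
Taking $\zeta=-\log(1-t/\rho)$ defines $L$ as an analytic function of $t$ in a
slit neighbourhood of $\rho$. It is real for $t<\rho$, and $L\sim\zeta/\nu$.
Since $\log q=-2\pi/L$, equation~\eqref{F} gives
\[
\Fgf(t)=\frac{2\pi t}{L^2\,\Lambda'(L)\,(\rho-t)},
\]
and the estimate follows.
\end{proof}

\subsection{Square root singularities}
We say that a real number $q_*\ne0$ is a \emph{first critical point} if $T$ is
analytic on the closed segment between $0$ and $q_*$, and the only zero of $T'$
on this segment is a simple zero at $q_*$.

\begin{Lemma}\label{lem:sqrt}
Let $q_*$ be a first critical point. Then $t_*=T(q_*)$ has the sign of $q_*$.
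The series $q(t)$ and $\Fgf(t)$ extend analytically along the segment from $0$
to $t_*$, and then to a slit neighbourhood of $t_*$, in which
\[
\Fgf(t)\sim\sqrt{\frac{|t_*|}{2q_*^2|T''(q_*)|}}\;(1-t/t_*)^{-1/2}.
\]
\end{Lemma}

\begin{proof}
As $T'(0)=1$, the function $T$ is increasing between $0$ and $q_*$. It suffices
to invert $t-t_*\sim T''(q_*)(q-q_*)^2/2$ and to substitute the result in
$\Fgf=T/(qT')$, which is positive between $0$ and $q_*$.
\end{proof}

\begin{Lemma}\label{lem:large}
For $\om>2$, the series $Z$ has a positive zero, and the smallest one is a
first critical point.
\end{Lemma}

\begin{proof}
Write $\om=2\cosh\xi$ with $\xi>0$, and let $0<q<e^{-\xi}$, that is,
$\gamma>\xi$. By~\eqref{triple} and~\eqref{UV}, $U$ and $V_-$ are positive, and
$Z$ is the product of a positive function by
\[
1-2(\om-2)\sum_{n\ge1}\frac1{q^{-n}+q^n-\om}.
\]
This expression has a negative derivative and goes from $1$ to $-\infty$. So
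$Z$ has exactly one zero in $(0,e^{-\xi})$, which is simple.

By~\eqref{prod}, it remains to prove that $V_+\ne0$. Let
\[
\vartheta(x)=\sum_{n\in\zs}(-1)^ne^{nx-\gamma n^2/2}
=P\prod_{n\ge1}(1-2q^{n-1/2}\cosh x+q^{2n-1}).
\]
By~\eqref{UV}, $V_+$ has the sign of $-\vartheta'(\xi)$. The product shows that
$\vartheta\ge0$ and $\vartheta'<0$ on $(0,\gamma/2]$. The sum shows that
$\vartheta(x)=-e^{x-\gamma/2}\vartheta(\gamma-x)$. Hence $\vartheta'<0$ on
$(\gamma/2,\gamma)$ as well.
\end{proof}

\section{Non-negative weights}\label{sec:pos}

\begin{Proposition}\label{prop:pos}
Let $r=\rho$ if $0\le\om\le2$, and $r=t_*$ if $\om>2$. Then $\Fgf$ has radius
of convergence $r$, and $r$ is its only singularity of modulus $r$.
\end{Proposition}

\begin{proof}
The series $\Fgf$ has non-negative coefficients. By Section~\ref{sec:real} and
Pringsheim's theorem, its radius is $r$. Let $Y=1+\Qgf$. Since
$(t^2Y)''=2\Fgf$ is integrable on $[0,r)$, the value $Y(r)$ is finite.

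We now apply a standard aperiodicity argument to Tutte's block
decomposition~\cite{tutte}. In terms of quadrangulations, this decomposition
reads as follows. Each quadrangulation arises in a unique way from a
quadrangulation without multiple edges, by opening some edges into 2-cycles and
filling each of them with a quadrangulation opened along its root edge. In the
labelled case, we insert each piece with its root edge directed towards the
larger label, and shift its labels accordingly. This preserves the number of
distinct labels in each face. As a quadrangulation with $n$ faces has $2n$
edges,
\[
Y=1+C(tY^2),
\]
where $C$ counts labelled quadrangulations without multiple edges. This series
has non-negative coefficients, and it converges at $rY(r)^2$.

Differentiating this equation shows that $2tYC'(tY^2)<1$ on $(0,r)$. So this
quantity is at most $1$ at $t=r$. Now take $|t_0|=r$ with $t_0\ne r$. Since
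$Y=1+(2+2\om)t+\cdots$, we have $|Y(t_0)|<Y(r)$. Hence $C$ is analytic at
$t_0Y(t_0)^2$, and $|2tYC'(tY^2)|<1$ at $t_0$. By the implicit function
theorem, $Y$ is analytic at $t_0$, and so is $\Fgf$.
\end{proof}

\section{Negative weights}\label{sec:neg}

In this section $\om\le0$. Our aim is the following result.

\begin{Proposition}\label{prop:neg}
For $\om\le-0.7$, the series $Z$ has a negative zero, and the largest one,
$q_*$, is a first critical point. Let $t_*=T(q_*)$. There exists
$\om_c\in(-0.77,-0.76)$ such that $|t_*|-\rho$ has the sign of $\om-\om_c$ on
$(-2,-0.7]$. The singularities of $\Fgf$ on its circle of convergence are
\[
t_*\ \text{ if }\om<\om_c,\qquad t_*\text{ and }\rho\ \text{ if }\om=\om_c,
\qquad\rho\ \text{ if }\om_c<\om\le0.
\]
\end{Proposition}

We will surround $q=0$ by a contour on which $|T|$ is at least the claimed
radius. This confines $q(t)$ to a region where~\eqref{prod} leaves at most one
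critical point.

\subsection{Bounds on the coefficients}
Let $\lambda=1-\om$, $h=\max(1,|\om|)$ and $p_0=e^{-\pi/2}=0.2078\ldots$ Set
\[
\bar p=\frac1{3\lambda}\ \text{ if }\om\le-1,\qquad
\bar p=p_0\ \text{ if }-1<\om\le0.
\]
Then $\bar p<0.208$, $h\bar p\le1/3$ and $\lambda\bar p<0.416$. By Chebyshev's
extremal inequality, a polynomial of degree $k$ bounded by $B$ on $[-2,2]$ is
bounded by $Bh^k$ at $\om$. This gives the first two of the bounds
\begin{equation}\label{abu}
|u_n|\le nh^{n-1},\qquad|a_n|\le(2n+1)h^n,\qquad|b_n|\le\sqrt2\,h^n.
\end{equation}
The third one follows from $\cos\al\ge1/\sqrt2$ if $\om\ge-2$, and from
$0<b_n\le e^{n\xi}$ if $\om=-2\cosh\xi$ with $\xi>0$.

By Proposition~\ref{prop:prod}, we can write
\[
-T(-z)=\frac{zN(z)}{D(z)^2},\qquad N(z)=1-\sum_{k\ge2}n_kz^k,\qquad
D(z)=U(-z)=\sum_{j\ge0}d_jz^j.
\]
The non-zero coefficients $n_k$ with $k<8$, and $d_j$ with $j<6$, are among
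\begin{gather*}
n_2=3(2\lambda-1),\qquad n_3=2(\lambda^2+1),\\
n_5=6(3\om^2-2\om-2),\qquad n_6=-5(2\om^3-4\om^2+2\om+1),\\
d_0=1,\qquad d_1=3(\lambda-2),\qquad d_3=5-5(\lambda-1)(\lambda-2).
\end{gather*}
Note that $n_5$ and $n_6$ are positive for $\om\le-0.7$, and that
$5\le d_3\le6.25$ for $-1\le\om\le0$. For $0<p\le\bar p$, we define
\[
E_N=\sum_{k\ge8}k^2|n_k|p^k,\qquad E_D=\sum_{j\ge6}j^2|d_j|p^j,\qquad
\|D\|=\sum_{j\ge0}|d_j|p^j.
\]

\begin{Lemma}\label{lem:tails}
For $0<p\le\bar p$, we have $E_D\le360h^3p^6$ and $D(p)>0$. Moreover:
\begin{enumerate}
\item[(a)] If $-1<\om\le0$, then $E_N\le0.12$, and $E_N\le0.4p$ when $p\le0.2$.
\item[(b)] If $\om\le-1$, then $E_N\le0.4\,n_3p^3$, $2E_D\le0.47\,n_3p^3$ and
$1\le\|D\|\le D(p)^2$. If in addition $d_3<0$, then $13|d_3|p^3\le d_1p$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By~\eqref{abu}, $E_D\le\sqrt2\,(252h^3p^6+900h^4p^{10}+\cdots)\le360h^3p^6$.

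The ratio $u_M/M$ is the mean of $\cos2j\al$ over $j=1-M,3-M,\ldots,M-1$. For
real $\al$ we have $0\le1-\cos2j\al\le j^2(2+\om)/2$. So the polynomial
$(1-u_M/M)/(2+\om)$ lies between $0$ and $(M^2-1)/6$ on $[-2,2]$. The
coefficient of index $(K,M)$ in~\eqref{W} is thus at most
$K^2M^2(M^2-1)h^{M-2}/12$ in modulus. It contributes to $n_k$, where
$M^2+K^2=4k+5$.

For $8\le k\le11$, the only pairs are $(1,6)$, $(4,5)$ and $(3,6)$. For
$k\ge12$ there are at most $k/2$ pairs, and each satisfies
$K^2M^4\le\frac4{27}(4k+5)^3$ and $M-2\le(k-1)/2$. This gives
$|n_k|\le k^4h^{(k-1)/2}$. Therefore
\begin{equation}\label{EN}
E_N\le6720\,h^4p^8+64800\,h^3p^9+94500\,h^4p^{10}
+\sum_{k\ge12}k^6h^{(k-1)/2}p^k.
\end{equation}
For $h=1$, the right-hand side is less than $0.115$ at $p=p_0$, and less than
$0.08$ at $p=0.2$. This proves (a). In this case
$D(p)\ge1-3p-E_D/36>0$.

Now let $\om\le-1$, so that $\lambda\ge2$, $h=\lambda-1\le\lambda^2/4$ and
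$p\le1/(3\lambda)$. Dividing~\eqref{EN} by $n_3p^3\ge2\lambda^2p^3$, we get
\[
\frac{E_N}{n_3p^3}\le\frac{3360(\lambda-1)^4}{3^5\lambda^7}
+\frac{32400(\lambda-1)^3}{3^6\lambda^8}
+\frac{47250(\lambda-1)^4}{3^7\lambda^9}+27\sum_{k\ge12}\frac{k^6}{6^k}.
\]
The first term is largest at $\lambda=7/3$, and the next two at $\lambda=2$.
The total is at most $0.117+0.174+0.043+0.051<0.4$. Likewise,
\[
\frac{2E_D}{n_3p^3}\le\frac{360(\lambda-1)^3}{27\lambda^5}<0.47,
\]
the maximum being at $\lambda=5/2$.

If $d_3<0$, then $\lambda>2.6$ and $|d_3|\le5\lambda d_1/3$. Hence
$13|d_3|p^2\le65d_1/(27\lambda)\le d_1$. Finally, write $D(p)=1+x_+-x_-$, where
$x_+$ and $-x_-$ collect the positive and negative terms $d_jp^j$ with
$j\ge1$. We have $x_+\ge d_1p+d_3p^3\ge5p^3$, while
\[
x_-\le x_+/13+E_D/36\le x_+/13+0.4p^3\le x_+/3.
\]
Hence $D(p)\ge1$ and $\|D\|=1+x_++x_-\le1+2(x_+-x_-)\le D(p)^2$.
\end{proof}

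\subsection{The negative critical point}

\begin{Lemma}\label{lem:crit}
In the disc $|q|\le\bar p$, the function $T'$ has at most one zero. If it
exists, this zero is the largest negative zero $q_*$ of $Z$, and it is a first
critical point. It does exist for $\om\le-0.7$, and then
$|q_*|<1/(3\lambda)$. For $-1<\om\le-0.7$, we also have $|q_*|>0.32/\lambda$.
\end{Lemma}

\begin{proof}
In this disc, \eqref{abu} and the bound
$|a_2|=|\lambda^2-\lambda-1|\le\lambda^2$ give
\begin{align*}
|V_\pm-1|&\le4h\bar p^{3/2}+9h^2\bar p^4+\cdots<0.7,\\
|Z'-3\lambda|&\le15\lambda^2\bar p^2+294h^3\bar p^5+\cdots<1.3\lambda+0.5<3\lambda.
\end{align*}
So $V_\pm\ne0$ and $\Re Z'>0$. Thus $Z$ is injective and has at most one zero,
which must be simple, real and negative. As $U>0$ on $[-\bar p,0]$ by
Lemma~\ref{lem:tails}, the first two statements follow from~\eqref{prod}.

For $0<p\le\bar p$, we have
\begin{equation}\label{Zp}
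\big|Z(-p)-(1-3\lambda p-5a_2p^3)\big|\le50h^3p^6.
\end{equation}
Take $p=1/(3\lambda)$. If $1.7\le\lambda<2$, then $a_2\ge0.19>10p^3$. If
$\lambda\ge2$, then $a_2\ge1>10h^3p^3$. In both cases $Z(-p)<0$. Finally, take
$1.7\le\lambda<2$ and $p=0.32/\lambda<0.189$. Then $a_2\le1$ and
$Z(-p)\ge0.04-5p^3-50p^6>0$.
\end{proof}

\begin{Lemma}\label{lem:omc}
There exists $\om_c\in(-0.77,-0.76)$ such that $|t_*|-\rho$ has the sign of
$\om-\om_c$ on $(-2,-0.7]$. For $-1<\om\le-0.7$, we have
$\min(\rho,|t_*|)<0.16$.
\end{Lemma}

\begin{proof}
The function $\rho$ is decreasing on $(-2,0]$, because on this interval
\begin{equation}\label{drho}
-\frac{\rho'}{\rho}=\frac3{2(2+\om)}+\frac1{2(2-\om)}
-\frac1{\sqrt{4-\om^2}\,\arccos(\om/2)}
\end{equation}
has its first term larger than its last. For $-2<\om\le-1$ and $p=|q_*|$,
Lemma~\ref{lem:tails}(b) gives $N(p)\le1\le D(p)$. Hence
$|t_*|\le p<1/6<\rho(-1)\le\rho$.

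We claim that $|t_*|$ is increasing on $[-1,-0.7]$. For $q_*\le q<0$ we have
$T<0$, hence $qS'<0$ and $S<0$. We also have $A=U/\Theta>0$. Moreover,
\begin{align*}
\frac{\partial(qS')}{\partial\om}
&=-2\sum_{n\ge1}\frac{nq^{2n}(1-q^{2n})}{(1+\om q^n+q^{2n})^3}<0,\\
\frac{\partial A}{\partial\om}
&=2S-2(2+\om)\sum_{n\ge1}\frac{q^{2n}}{(1+\om q^n+q^{2n})^2}<0.
\end{align*}
So $\partial T/\partial\om<0$ at $q_*$. Since $T'(q_*)=0$, the claim follows.

It remains to evaluate both functions at two points:
\[
\begin{array}{c|ccc}
\om&|q_*|&|t_*|&\rho\\\hline
-0.77&0.1860&0.1530&0.1551\\
-0.76&0.1872&0.1554&0.1534
\end{array}
\]
Here $q_*$ is located by~\eqref{Zp}, and $t_*$ is obtained from the
coefficients of $N$ and $D$ listed above. The omitted terms are bounded by
$E_N/64$ and $E_D/36$, which guarantees the entries to within $10^{-3}$. This
is enough to fix the sign of $|t_*|-\rho$ in both rows, so $\om_c$ exists and
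is unique. By monotonicity, $\min(\rho,|t_*|)\le\rho(\om_c)<\rho(-0.77)<0.16$
on $(-1,-0.7]$.
\end{proof}

\subsection{The contour}
We define a radius $r$ in the $t$-plane and a radius $p$ in the $q$-plane by
\[
(r,p)=\begin{cases}
(|t_*|,\ |q_*|)&\text{if }\om\le-1,\\
(\min(\rho,|t_*|),\ |q_*|)&\text{if }-1<\om\le-0.7,\\
(\rho,\ p_0)&\text{if }-0.7<\om\le0.
\end{cases}
\]
If $\om\le-1$, let $\Omega$ be the disc $|q|<p$. If $-1<\om\le0$, let
\[
\Omega=\{q:|q|<p,\ \Re q\le0\}\cup
\{e^{-\gamma}:\Re\gamma>0,\ |\Im\gamma|<\pi/2,\ |\Im L|<2\}.
\]
Let us describe this second set. The condition $|\Im L|<2$ means
$|\gamma|^2>\pi|\Im\gamma|$. It holds when $\Re\gamma>\pi/2$, and in our range
it implies $|\Im\gamma|\le\Re\gamma$. If $\Re\gamma\le\pi/2$, it thus implies
$|\gamma|^2\le\pi\Re\gamma$, that is, $\Re L\ge2$. Hence $\Omega$ is an open
neighbourhood of $0$. Its closure is covered by the disc $|q|\le p_0$, the
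half-strip $\{\Re L\ge2,\ |\Im L|\le2\}$ and the point $q=1$. Its boundary
consists of this point and of
\begin{itemize}
\item the half-circle $|q|=p$, $\Re q\le0$,
\item the two segments $\pm i[p,p_0]$,
\item the two arcs $L=y\pm2i$, $y\ge2$, which join $\pm ip_0$ to $1$.
\end{itemize}

\begin{Lemma}\label{lem:circle}
If $\om\le-1$, then $|T|\ge r$ on the circle $|q|=p$. If $-1<\om\le0$, then
$|T|\ge r$ on the half-circle and on the two segments. In all cases, if $T'$
has a zero $q_*$ with $|q_*|\le\bar p$, then $|T(q_*)|\ge r$, and this
inequality is strict for $\om>\om_c$.
\end{Lemma}

\begin{proof}
Write $q=-z$, with $z=pe^{i\psi}$, and let $X=\cos\psi$. It suffices to prove
that $p\Re N(z)\ge r|D(z)|^2$. For $X\ne1$, let
$\Phi_k=(1-\cos k\psi)/(1-X)$. Then $0\le\Phi_k\le k^2$, $\Phi_2=2(1+X)$ and
$\Phi_3=(1+2X)^2$. We have
\begin{equation}\label{fejer}
p\Re N(z)-r|D(z)|^2=\big(pN(p)-rD(p)^2\big)+(1-X)(p\Sigma_N-r\Sigma_D),
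\end{equation}
where $\Sigma_N=\sum_kn_kp^k\Phi_k$ and
$\Sigma_D=-2\sum_{i<j}d_id_jp^{i+j}\Phi_{j-i}$. For $\om\le-0.7$, the first
bracket in~\eqref{fejer} is non-negative because $r\le|t_*|$, and
\begin{equation}\label{sig}
\begin{aligned}
\Sigma_N&\ge n_2p^2\Phi_2+n_3p^3\Phi_3-E_N,\\
\Sigma_D&\le-2\big(d_1p+d_3p^3\Phi_3+d_1d_3p^4\Phi_2\big)+2\|D\|E_D.
\end{aligned}
\end{equation}

\smallskip\noindent\emph{Case $\om\le-1$.} We use Lemma~\ref{lem:tails}(b).
Since $n_2\ge2n_3p$,
\[
n_2\Phi_2+n_3p(\Phi_3-1)=(1+X)(2n_2+4n_3pX)\ge0.
\]
Hence $\Sigma_N\ge0.6\,n_3p^3$. The bracket in~\eqref{sig} is non-negative.
This is clear if $d_3\ge0$, and otherwise the bracket is at least
$d_1p-13|d_3|p^3$, as $0\le d_1p\le1$. Since $r=pN(p)/D(p)^2$ and $N(p)\le1$,
we obtain
\[
r\Sigma_D\le2pE_D\le0.47\,n_3p^4<p\Sigma_N.
\]

\smallskip\noindent\emph{Case $-1<\om\le-0.7$.} By Lemmas~\ref{lem:crit}
and~\ref{lem:omc}, $r<0.16<0.32/\lambda<p<0.2$. This gives $2n_2p\ge2.71$ and
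$n_3p^2\ge0.25$. We also have $-0.9\le d_1<0$ and $\|D\|\le1.24$. On the
half-circle $X\ge0$, so $\Phi_2\ge2$ and $\Phi_3\ge1$. By~\eqref{sig} and
Lemma~\ref{lem:tails},
\begin{align*}
\Sigma_N&\ge(2.71+0.25-0.4)\,p=2.56\,p,\\
\Sigma_D&\le1.8\,p+45\,p^4+893\,p^6\le2.45\,p.
\end{align*}
Hence $p\Sigma_N>r\Sigma_D$. On the segments, $z=\pm ib$ with
$0.16<b\le p_0$. Then $\Re N(z)\ge1+7.2b^2-0.002>1.18$, and
\[
|D(z)|\le\big|1+i(d_1b-d_3b^3)\big|+0.001<1.04.
\]
So $|T|>b>r$.

\smallskip\noindent\emph{Case $-0.7<\om\le0$.} Here $p=p_0$, the segments
reduce to points, and $r<\rho(-0.7)<0.7p$. Let $N_0$ and $D_0$ be the
truncations of $N$ and $D$ at degree $3$. Since $|n_5|\le12$ and $|n_6|\le16$,
Lemma~\ref{lem:tails} gives $|N-N_0|\le0.008$ and $|D|^2\le|D_0|^2+0.004$ on
the circle. So it suffices to show that
\[
g(X):=\Re N_0(z)-0.7\,|D_0(z)|^2>0.011\qquad\text{for }0\le X\le1.
\]
Up to an affine function of $X$, the function $g$ equals
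\[
-p^2(n_2+1.4\,d_1d_3p^2)\cos2\psi-p^3(n_3+1.4\,d_3)\cos3\psi.
\]
Both brackets are positive, as $n_2\ge3$ and $|d_1|\le3$. Both cosines are
convex functions of $X\in[0,1]$. So $g$ is concave, and we only need to check
the endpoints:
\[
g(1)\ge0.618-0.7\cdot0.87^2>0.08,\qquad g(0)\ge1.129-0.7\cdot1.463>0.1.
\]

\smallskip
For $\om\le-0.7$, the last statement of the lemma follows from the definition
of $r$ and Lemma~\ref{lem:omc}. For $\om>-0.7$, we have just shown that
$T(-p_0)<-r$. By Lemma~\ref{lem:crit}, a zero $q_*$ of $T'$ in the disc is the
point where $T$ is minimal on $[-p_0,0]$. Hence $T(q_*)<-r$.
\end{proof}

\begin{Lemma}\label{lem:arc}
Let $-1<\om\le0$. Then $T'\ne0$ for $\Re L\ge2$, and $|T|>\rho$ for
$L=y\pm2i$ with $y\ge2$.
\end{Lemma}

\begin{proof}
We have $\pi/3<\nu\le\pi/2$. Let $y=\Re L\ge2$, $s=e^{-\nu y}$ and
$m=(\pi+\nu)/(\pi-\nu)\in[2,3]$. The product $me^{-2\nu}$ decreases with $\nu$,
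so $ms\le2e^{-2\pi/3}<1/4$ and $s<1/8$.

By~\eqref{gauss}, each of $\theta_2'(\al)$, $\theta_3'(\al)$, $\theta_4'(\al)$
is a non-zero multiple of a sum $\sum\pm ue^{-Lu^2/\pi}$, where $u$ ranges over
$\al+\pi\zs$ or $\al+\pi/2+\pi\zs$. Compare each term with the one where $|u|$
is smallest. The next term has relative modulus at most $5e^{-\pi}<1/4$ for
$\theta_2,\theta_3$, and $ms<1/4$ for $\theta_4$. The others add up to less
than $0.01$. So these sums do not vanish, and $T'\ne0$ by~\eqref{prod}.

By symmetry, we may now take $L=y+2i$. Let $x=e^{-\nu L}=-se^{i\varphi}$, where
$\varphi=\pi-2\nu\in[0,\pi/3]$. Expanding~\eqref{TH} into geometric series
gives
\[
H=H_0+(m+1)\sum_{j\ge1}\left(\frac1{e^{(2\pi j+\nu)L}-1}
-\frac1{e^{(2\pi j-\nu)L}-1}\right),\qquad H_0=\frac{1+mx}{1-x}.
\]
The sum over $j$ is at most $1.02\,e^{-(2\pi-\nu)y}$ in modulus, and its
derivative is at most $5.4\,e^{-(2\pi-\nu)y}$. Since
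$e^{-(2\pi-\nu)y}\le se^{-\pi y}$ and $|L|\le\sqrt2\,y$, we get
\begin{equation}\label{err}
|H-H_0|\le0.01s,\qquad|L|\,|H'-H_0'|\le0.12s.
\end{equation}
Next, $|H_0|\ge(1-ms)/(1+s)\ge2/3$, and
\[
1-|H_0|^2=\frac{(m+1)s\,\big(2\cos\varphi-(m-1)s\big)}{|1-x|^2}\ge1.77s.
\]
Hence $|H_0|<1$ and $|H_0|-|H_0|^2\ge0.58s$.

We claim that $|H_0+LH_0'|\ge|H_0|$. With $J=LH_0'/H_0$, this means
$\Re(1/J)\ge-1/2$. Write $w=\nu L=\sigma+2i\nu$, so that $\sigma\ge2\nu>2$ and
$|w|\le\sqrt2\,\sigma$. We have $1/J=-(1/x+m-1-mx)/((m+1)w)$. Therefore
\[
(m+1)|w|^2\Re(1/J)\ge
e^\sigma(\sigma\cos\varphi-2\nu\sin\varphi)-(m-1)\sigma-0.36\,\sigma.
\]
Now $2\nu\sin\varphi=(\pi-\varphi)\sin\varphi\le\pi/\sqrt3<1.82$. So the first
term on the right is at least $e^\sigma(\sigma/2-1.82)\ge-e^{2.64}/2>-7.1$. On
the other hand,
\[
\tfrac12(m+1)|w|^2=(m+1)(\sigma^2/2+2\nu^2)\ge(m+1)\sigma+6.5.
\]
Adding these bounds gives
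$(m+1)|w|^2\big(\Re(1/J)+\frac12\big)\ge1.64\,\sigma-0.6>0$, which proves the
claim. With~\eqref{err}, we conclude that
\[
|H+LH'|-|H|^2\ge|H_0|-|H_0|^2-0.16s>0.
\]
By~\eqref{TH}, this means that $|T|>\rho$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Proposition~\ref{prop:neg}]
The statements on $q_*$ and $\om_c$ are Lemmas~\ref{lem:crit}
and~\ref{lem:omc}. By Lemmas~\ref{lem:crit}, \ref{lem:circle}
and~\ref{lem:arc}, we have $|T|\ge r$ on $\partial\Omega\setminus\{1\}$, and
$q_*$ is the only possible zero of $T'$ in $\overline\Omega\setminus\{1\}$. The
point $1$ belongs to $\overline\Omega$ only if $\om>-1$. In that case
$\rho\ge r$, and $T(q)\to\rho$ as $q\to1$ in $\overline\Omega$,
by~\eqref{cusp}.

Let $r'\le r$ be maximal such that $q(t)$ is analytic for $|t|<r'$. The image
of this disc lies in $\Omega$. Indeed, $T(q(t))=t$ as long as $q(t)$ stays in
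$\Omega$, so a path from $0$ can only reach $\partial\Omega$ when $|t|\ge r$.

Let $|t_0|=r'$, and let $q_0\in\overline\Omega$ be a limit point of $q(t)$ as
$t\to t_0$. If $q_0=1$ then $t_0=\rho$, and if $q_0=q_*$ then $t_0=T(q_*)$. In
all other cases, $T(q_0)=t_0$ and $T'(q_0)\ne0$. The local inverse of $T$ at
$q_0$ then agrees with $q(t)$ on a non-empty open set, so it continues $q(t)$
analytically to $t_0$.

The two exceptional values have modulus at least $r$. Hence $r'=r$. Those of
modulus exactly $r$ are the points listed in the proposition, by
Lemmas~\ref{lem:omc} and~\ref{lem:circle}. At the other points of the closed
disc $|t|\le r$, the series $\Fgf=tq'/q$ is analytic, because $q(t)$ only
vanishes at $0$. The listed points are singular by Lemmas~\ref{lem:log}
and~\ref{lem:sqrt}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:pos} and~\ref{prop:neg} give the dominant singularities
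of $\Fgf$ for every real $\om$. Lemmas~\ref{lem:log} and~\ref{lem:sqrt} give
the behaviour of $\Fgf$ near them. By~\eqref{transfer}, the points $\rho$ and
$t_*$, when they are dominant, contribute respectively
\[
\big(2\pi\nu+o(1)\big)\frac{\rho^{-n}}{(\log n)^2}\qquad\text{and}\qquad
\Big(\frac\kappa2+o(1)\Big)\frac{t_*^{-n}}{\sqrt n}
\]
to $[t^n]\Fgf$. For $\om=\om_c$ both contributions are present, and the second
is negligible. Dividing by $\binom{n+2}2\sim n^2/2$ gives the theorem.
\end{proof}

\section{Nature of the series and alternating vertices}\label{sec:cons}

A series is \emph{D-finite} if it satisfies a non-trivial linear differential
equation with polynomial coefficients. The series $\Qgf(t,\om)$ is known to
satisfy a non-linear differential equation~\cite{be25}. The next result extends
the cases $\om=0,1$ of~\cite{be20}.

\begin{Corollary}
For every real $\om>-2$, the series $\Qgf(t,\om)$ is not D-finite.
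\end{Corollary}

\begin{proof}
If $\Qgf$ were D-finite, then so would be $\Fgf$. For $-2<\om\le2$, this
contradicts Lemma~\ref{lem:log}, since singular expansions of D-finite
functions only involve non-negative integer powers of the
logarithm~\cite{fgs}.

For $\om=2\cosh\xi>2$, formula~\eqref{TH} holds with $\beta=i\xi$ and
$\rho=\sinh\xi/(2\xi(2+\om)^2)$, with the same proof. As $L\to+\infty$, it
gives
\[
T/\rho-1=\frac{4\pi}\xi\,Le^{-\pi L}\big(\xi\cos\xi L-\pi\sin\xi L+o(1)\big).
\]
So $T-\rho$ tends to $0$ and changes sign infinitely often. Hence $T$ has
infinitely many distinct non-zero critical values. At each of them, some
analytic continuation of $\Fgf=T/(qT')$ is unbounded. But the continuations of
a D-finite series are singular at finitely many points only.
\end{proof}

\begin{Corollary}
Let $0<\om<2$. Choose a quartic Eulerian orientation with $n$ vertices with
probability proportional to its weight. Then the proportion of alternating
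vertices converges in probability to $-\om\rho'(\om)/\rho(\om)$, which is given
by~\eqref{drho}. For the uniform distribution, this limit is $1-\sqrt3/\pi$.
\end{Corollary}

\begin{proof}
Let $X_n$ be the number of alternating vertices. By Theorem~\ref{thm:main}, for
small real $x$,
\[
\frac1n\log\mathbb E\big(e^{xX_n}\big)=\frac1n\log\frac{Q_n(\om e^x)}{Q_n(\om)}
\longrightarrow\log\frac{\rho(\om)}{\rho(\om e^x)}.
\]
The limit is differentiable at $x=0$. Markov's inequality, applied with small
$x$ of either sign, shows that $X_n/n$ converges to its derivative at $0$.
\end{proof}

\section{Final comments and perspectives}\label{sec:final}

\subsection{The two transitions}
At $\om_c$, the radius of convergence passes from the increasing function
$|t_*|$ to the decreasing function $\rho$, so it has a corner. The logarithmic
singularity predicted in~\cite{kostov,zj} is still present for
$-2<\om<\om_c$, by Lemma~\ref{lem:log}, but it is no longer dominant.

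The transition at $\om=2$ is much smoother. Take $\om=2\cosh\xi$ with $\xi$
small, and $\al=(\pi-i\xi)/2$. By~\eqref{gauss}, for $L$ real and large, $Z$ is
a non-zero multiple of
\[
\pi\cos(\xi L/2)+\xi\sin(\xi L/2)+O(e^{-2\pi L}).
\]
For bounded $L$, it is close to its value $P^3>0$ at $\om=2$. Hence $q_*$
corresponds to a value $L>\pi/(2\xi)$. By~\eqref{TH}, we have
$T/\rho=1+O(L^2e^{-\pi L})$ uniformly in $\xi$, and so
\[
t_*-\rho=O\big(\xi^{-2}e^{-\pi^2/(2\xi)}\big).
\]
Thus the radius agrees with the analytic continuation of~\eqref{rho} to all
orders in $\om-2$.

\subsection{Open questions}
The series $\Qgf$ is refined in~\cite{be25} by a weight $v$ per clockwise face.
We have only treated $v=1$. No explicit solution is known when $v\ne1$ and
$\om\notin\{0,1\}$, and our method needs one. For which pairs $(\om,v)$ does
the behaviour $\mu^n/(n\log n)^2$ persist?

Finally, by Euler's relation, $\Fgf$ counts labelled quadrangulations with two
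marked vertices. Identity~\eqref{F} makes it the logarithmic derivative of
$q(t)$, up to a factor $t$. Can one explain this identity by a family of maps
counted by $q(t)$?

\end{document}
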